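\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{{\rm\bf Remark}}[section]
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[A short proof of the MDP near a unit root]
{A short proof of moderate deviations for empirical covariance near a unit root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary autoregression $X_{k,n}=\theta_nX_{k-1,n}+\xi_k$ with sub-Gaussian i.i.d.\ noise and $\theta_n\to1$. We give a short proof of the moderate deviations principle of Miao, Wang and Yang for its empirical covariance. The tools are an exponential martingale, the inequalities of Jensen and H\"older, and the G\"artner--Ellis theorem. The proof also weakens their condition $b_n=o(\sqrt n(1-\theta_n)^2)$ on the deviation scale to $b_n=o(\sqrt{n(1-\theta_n)})$, which is sharp. The moderate deviations of the least squares and Yule--Walker estimators follow in the same range.
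\end{abstract}

\maketitle

\section{Introduction}

Autoregressions whose coefficient approaches one as the sample grows are used in econometrics to bridge the stationary theory and the unit root theory \cite{GP,PM}. The basic model is
\begin{equation}\label{model}
X_{k,n}=\theta_nX_{k-1,n}+\xi_k,
\end{equation}
where $\theta_n\in[0,1)$ and $(\xi_k)_{k\in\zz}$ are centered i.i.d.\ real random variables. We work with its stationary solution
$$
X_{k,n}=\sum_{p=0}^\infty\theta_n^p\xi_{k-p},\qquad k\in\zz,
$$
observed at times $0\le k\le n$. The covariance at lag $l$ is estimated by
$$
C^*_{l,n}=\frac1{n-l}\sum_{k=1}^{n-l}X_{k+l,n}X_{k,n},
$$
and $\theta_n$ by the least squares and Yule--Walker estimators
$$
\hat\theta_n=\frac{\sum_{k=1}^nX_{k,n}X_{k-1,n}}{\sum_{k=1}^nX_{k-1,n}^2},
\qquad
\tilde\theta_n=\frac{\sum_{k=1}^nX_{k,n}X_{k-1,n}}{\sum_{k=0}^nX_{k,n}^2}.
$$

For a fixed coefficient, the deviations of these statistics have been studied at length. Bryc and Dembo \cite{BD} and Bercu et al.\ \cite{BGR} treated Gaussian noise. Moderate deviations for non-Gaussian noise were obtained by Worms \cite{Wo}, Mas and Menneteau \cite{MM}, Djellout et al.\ \cite{DGW}, and Miao and Shen \cite{MS}.

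For $\theta_n\to1$, Miao, Wang and Yang \cite{MWY} proved the moderate deviations principle for $C^*_{l,n}$ at scales $b_n=o(\sqrt n(1-\theta_n)^2)$. They approximate the covariance process by an $m$-dependent array with $m\to\infty$ and compute the covariances of that array. They then prove a moderate deviation theorem for such arrays by blocking and truncation. Pro\"ia \cite{Pr} extended this method to autoregressions of any order. For the model \eqref{model}, his condition is $b_n=o(\sqrt n(1-\theta_n)^{3/2+\epsilon})$ for some $\epsilon>0$.

Martingale methods have been used for related models. Bitseki Penda et al.\ \cite{BDP} treated autocorrelated errors with fixed coefficients, and Jiang et al.\ \cite{JYY} let these coefficients approach the unit circle. For non-Gaussian noise, the approach is to truncate the martingale, apply a general theorem on martingale moderate deviations, and remove the truncation. Fan and Shao \cite{FS} obtained Cram\'er-type estimates for a fixed coefficient and bounded noise.

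The aim of this paper is to prove the theorem of \cite{MWY} directly. Up to small terms, the centered empirical covariance is a multiple of the martingale $\sum_kX_{k,n}\xi_{k+1}$. The exponential compensator of this martingale is in turn close to a multiple of the empirical variance. Its random part is therefore a \emph{vanishing} multiple of the same martingale, and can be discarded. One convexity inequality, Lemma \ref{lem-convex}, controls the sums of dependent variables that arise. We need no truncation, no covariance calculation for products, and no limit theorem for dependent arrays or martingales.

Several ingredients are borrowed. Reading large deviations from an exponential compensator is a classical method; see Puhalskii \cite{Pu} and Dembo \cite{De}. The identity \eqref{identity} is the case $l=0$ of \cite[Lemma 3.1]{MWY}, and a similar identity controls the quadratic variation in \cite{BDP}. Lemma \ref{lem-convex} combines Jensen's inequality for geometric weights, applied to the single variable $X_{0,n}^2$ in \cite[Lemma 3.2]{MWY}, with Hoeffding's splitting of a sum into sums of independent terms \cite[Section 5]{Ho}.

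Section 2 states the results. Sections 3 and 4 contain the whole proof of the main theorem, and Sections 5 and 6 derive its consequences. The Appendix shows that the range of scales is sharp.

\section{Main results}

\subsection{Assumptions}
We impose three conditions:
\begin{enumerate}
\item $\theta_n\in[0,1)$ and $\theta_n\to1$;
\item $\ee\xi_0=0$, $\sigma^2:=\ee\xi_0^2>0$, and $\ee e^{\alpha\xi_0^2}<\infty$ for some $\alpha>0$;
\item the positive numbers $b_n$ satisfy
$$
b_n\to\infty,\qquad \frac{\sqrt{n(1-\theta_n)}}{b_n}\to\infty.
$$
\end{enumerate}
The first two are those of \cite{MWY}. The third is weaker than the condition assumed there, because $(1-\theta_n)^2\le(1-\theta_n)^{1/2}$. Thus the results below contain Theorems 2.1 and 2.2 and Proposition 2.1 of \cite{MWY}.

\subsection{Moderate deviations principle}

\begin{thm}\label{thm1}
Under conditions (1)--(3), for every fixed integer $l\ge0$ and every $r>0$,
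\begin{equation}\label{mdp}
\lim_{n\to\infty}\frac1{b_n^2}\log\pp\left(\frac{(1-\theta_n^2)^{3/2}\sqrt n}{b_n}
\left|C^*_{l,n}-\ee C^*_{l,n}\right|\ge r\right)=-\frac{r^2}{8\sigma^4}.
\end{equation}
\end{thm}

\begin{rem}\label{rem-sharp}
At the boundary scale $b_n=\sqrt{n(1-\theta_n^2)}\to\infty$, the limit \eqref{mdp} fails even for Gaussian noise. See the Appendix.
\end{rem}

All lags are governed by the same martingale, so linear combinations need no new estimate.

\begin{thm}\label{thm2}
Assume (1)--(3). Fix an integer $L\ge0$, let $c_{l,n}\to c_l\in\rr$ for $0\le l\le L$, and put $c=\sum_{l=0}^Lc_l$. Then for every $r>0$,
$$
\lim_{n\to\infty}\frac1{b_n^2}\log\pp\left(\frac{(1-\theta_n^2)^{3/2}\sqrt n}{b_n}
\left|\sum_{l=0}^Lc_{l,n}(C^*_{l,n}-\ee C^*_{l,n})\right|\ge r\right)=-\frac{r^2}{8c^2\sigma^4},
$$
where the right side means $-\infty$ if $c=0$.
\end{thm}

\subsection{Applications}

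\begin{prop}\label{prop-app}
Assume (1)--(3), and let $\theta_n^*$ be either $\hat\theta_n$ or $\tilde\theta_n$, defined arbitrarily when its denominator vanishes. Then for every $r>0$,
$$
\lim_{n\to\infty}\frac1{b_n^2}\log\pp\left(\frac{\sqrt n}{b_n(1-\theta_n^2)^{1/2}}
|\theta_n^*-\theta_n|\ge r\right)=-\frac{r^2}2.
$$
\end{prop}

\section{Preparations and auxiliary results}

From now on we omit the index $n$ from $\theta_n$, $b_n$ and $X_{k,n}$. We set
$$
\delta=1-\theta^2,\qquad a=b\sqrt{\delta/n}.
$$
Then $\ee X_k^2=\sigma^2/\delta$, and conditions (1) and (3) give
\begin{equation}\label{scales}
na^2=\delta b^2,\qquad \delta\to0,\qquad a/\delta\to0.
\end{equation}
The symbol $\sum_k$ always means $\sum_{k=0}^{n-1}$.

\subsection{Standard estimates for the noise}
Let
$$
\phi(u)=\log\ee e^{u\xi_0},\qquad \psi(u)=\frac{|u|^3}{1+|u|}.
$$
We have $\psi(u)\le\min(u^2,|u|^3)$. Moreover $\psi$ is convex, since $\psi''(u)=2-2(1+|u|)^{-3}\ge0$.

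\begin{lem}\label{lem-noise}
There are constants $\kappa,\beta>0$, depending only on the law of $\xi_0$, such that
\begin{equation}\label{phi}
\left|\phi(u)-\tfrac12\sigma^2u^2\right|\le\kappa\psi(u),\qquad \phi(u)\le\kappa u^2\qquad(u\in\rr),
\end{equation}
and $\ee e^{\beta\zeta^2}\le2$ whenever $\zeta=\sum_jt_j\xi_j$ with $\sum_jt_j^2\le3$.
\end{lem}

\begin{proof}
For $|u|\le1$, the first bound is Taylor's formula. For $|u|>1$, it follows from $0\le\phi(u)\le u^2/(4\alpha)+\log\ee e^{\alpha\xi_0^2}$ and $1\le u^2\le2\psi(u)$. Enlarging $\kappa$ gives the second bound. By independence and Fatou's lemma, $\ee e^{u\zeta}\le e^{3\kappa u^2}$. If $G$ is an independent standard normal variable and $\beta=1/(16\kappa)$, then
$\ee e^{\beta\zeta^2}=\ee e^{\sqrt{2\beta}\,G\zeta}\le\ee e^{3G^2/8}=2$.
\end{proof}

\subsection{A convexity inequality}
Let $m=\lceil2/\delta\rceil$, so that $m\le3/\delta$ and $\theta^m=(1-\delta)^{m/2}\le1/2$. Grouping the terms of its series writes $X_k$ as a convex combination:
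\begin{equation}\label{average}
X_k=\sum_{p=0}^\infty(1-\theta^m)\theta^{mp}\,\eta_{k-mp},
\qquad
\eta_j:=\frac1{1-\theta^m}\sum_{i=0}^{m-1}\theta^i\xi_{j-i}.
\end{equation}
The squared coefficients of the noise variables in $\sqrt\delta X_k$ sum to $1$. Those in $\sqrt\delta\,\eta_0$ sum to $(1+\theta^m)/(1-\theta^m)\le3$. Hence
\begin{equation}\label{subgauss}
\ee e^{\beta\delta X_k^2}\le2,\qquad \ee e^{\beta\delta\eta_0^2}\le2.
\end{equation}

\begin{lem}\label{lem-convex}
Let $F=F_n$ be convex with $0\le F(u)\le Ku^2$ for $u\in\rr$, where $K$ does not depend on $n$. Then, for large $n$,
$$
\log\ee\exp\sum_kF(aX_k)\le2n\,\|F(a\eta_0)\|_2 .
$$
\end{lem}

\begin{proof}
Apply Jensen's inequality to \eqref{average} and sum over $k$. This gives
$$
\sum_kF(aX_k)\le\sum_{j\in\zz}w_jF(a\eta_j),
\qquad
w_j:=\sum_{p\ge0:\ 0\le j+mp<n}(1-\theta^m)\theta^{mp},
$$
where $0\le w_j\le1$ and $\sum_jw_j=n$. The $\eta_j$ have a common law, and those with $j$ in a given residue class modulo $m$ are independent. Put $V=F(a\eta_0)$. H\"older's inequality over the $m$ classes, followed by the concavity of $x\mapsto x^{w_j}$, yields
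$$
\ee\exp\sum_kF(aX_k)\le\prod_{j\in\zz}\left(\ee e^{w_jmV}\right)^{1/m}\le\left(\ee e^{mV}\right)^{n/m}.
$$
For large $n$ we have $2mV\le6K(a/\delta)^2\,\delta\eta_0^2\le\beta\delta\eta_0^2$. So by the Cauchy--Schwarz inequality and \eqref{subgauss},
\[
\log\ee e^{mV}\le\ee(e^{mV}-1)\le m\,\ee(Ve^{mV})\le2m\|V\|_2.\qedhere
\]
\end{proof}

\subsection{Negligible terms}
We call a sequence of random variables $R=R_n$ \emph{negligible} if
$$
\log\ee e^{K|R|}=o(b^2)\qquad\text{for every }K>0,
$$
and we write $T\approx T'$ if $T-T'$ is negligible. By Cauchy--Schwarz, a sum of two negligible sequences is negligible. So is any bounded sequence, and any sequence dominated in absolute value by a constant multiple of a negligible one. Thus the relations $\approx$ may be added, and multiplied by bounded numerical sequences. Since $e^{K|R|}\le e^{KR}+e^{-KR}$ and $b\to\infty$, to prove $R\approx0$ it suffices to show that $\log\ee e^{\lambda R}\le o(b^2)$ for each $\lambda\in\rr$.

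For $i\ge1$, put
$$
M_i=\sum_kX_k\xi_{k+i}.
$$
The variable $X_k$ is a function of $(\xi_j)_{j<k+i}$. Integrating out $\xi_{n-1+i},\dots,\xi_i$ in this order gives the exponential martingale identity
\begin{equation}\label{mart}
\ee\exp\Big(sM_i-\sum_k\phi(sX_k)\Big)=1\qquad(s\in\rr).
\end{equation}

\begin{lem}\label{lem-negl}
The following sequences are negligible:
\begin{enumerate}[{\rm (a)}]
\item $aX_{k_n}^2$, for any integers $k_n$;
\item $a\sum_k(\xi_{k+1}^2-\sigma^2)$;
\item $\sum_k\psi(\lambda aX_k)$, for fixed $\lambda\in\rr$;
\item $\varepsilon_naM_i$, for fixed $i\ge1$ and any real numbers $\varepsilon_n\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This follows from \eqref{subgauss} and $a/\delta\to0$.

(b) The variable $\xi_0^2-\sigma^2$ is centered and has a finite Laplace transform near $0$. Hence $n\log\ee e^{\lambda a(\xi_0^2-\sigma^2)}=O(na^2)=O(\delta b^2)=o(b^2)$ for each $\lambda\in\rr$.

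(c) By \eqref{subgauss}, every moment of $\sqrt\delta\,\eta_0$ is bounded in $n$. Lemma \ref{lem-convex} with $F(u)=K\psi(\lambda u)$, and the bound $\psi(u)\le|u|^3$, give
$$
\log\ee\exp\Big(K\sum_k\psi(\lambda aX_k)\Big)=O(na^3\delta^{-3/2})=O(b^2a/\sqrt\delta)=o(b^2).
$$

(d) Fix $\lambda\in\rr$ and let $s=\lambda\varepsilon_na$. By Cauchy--Schwarz, \eqref{mart} at $2s$, and \eqref{phi},
$$
\left(\ee e^{sM_i}\right)^2\le\ee\exp\sum_k\phi(2sX_k)\le\ee\exp\sum_k4\kappa s^2X_k^2 .
$$
Apply Lemma \ref{lem-convex} with $F(u)=4\kappa\lambda^2\varepsilon_n^2u^2$. The logarithm of the right side is then $O(\varepsilon_n^2na^2/\delta)=O(\varepsilon_n^2b^2)=o(b^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Reduction to one martingale}
Let $S=\sum_k(X_k^2-\sigma^2/\delta)$. Squaring \eqref{model} and summing, we get
\begin{equation}\label{identity}
\delta S=2\theta M_1+\sum_k(\xi_{k+1}^2-\sigma^2)+X_0^2-X_n^2 .
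\end{equation}
Since $\theta\to1$, parts (a), (b) and (d) of Lemma \ref{lem-negl} give
\begin{equation}\label{S}
a\delta S\approx2aM_1 .
\end{equation}
Multiply this by $a/\delta\to0$ and use (d) again. We obtain $a^2S\approx0$, which by \eqref{scales} means
\begin{equation}\label{bracket}
a^2\sum_kX_k^2\approx\sigma^2b^2 .
\end{equation}

Next fix $l\ge0$ and let $Y_k=X_{k+l}X_k-\theta^l\sigma^2/\delta$. From $X_{k+l}=\theta^lX_k+\sum_{i=1}^l\theta^{l-i}\xi_{k+i}$ we see that $\ee Y_k=0$ and, by \eqref{S} and (d), that
$$
a\delta\sum_kY_k=\theta^la\delta S+\sum_{i=1}^l\theta^{l-i}\,\delta aM_i\approx2aM_1 .
$$
The sum $\sum_{k=1}^{n-l}Y_k=(n-l)(C^*_{l,n}-\ee C^*_{l,n})$ differs from $\sum_kY_k$ by at most $l+2$ terms. Their contribution is negligible by (a), because $a\delta|Y_k|\le a(X_k^2+X_{k+l}^2+\sigma^2)$. Multiplying by $n/(n-l)\to1$ and using (d), we arrive at
\begin{equation}\label{C}
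na\delta\,(C^*_{l,n}-\ee C^*_{l,n})\approx2aM_1 .
\end{equation}

\subsection{Moderate deviations for the martingale}
We use the following case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, with speed $b^2\to\infty$. If real random variables $T=T_n$ satisfy $b^{-2}\log\ee e^{\lambda T}\to v\lambda^2/2$ for all $\lambda\in\rr$, where $v>0$, then $b^{-2}\log\pp(|T|\ge rb^2)\to-r^2/(2v)$ for all $r>0$.

\begin{prop}\label{prop-T}
If $T\approx aM_1$, then for every $r>0$,
$$
\lim_{n\to\infty}\frac1{b^2}\log\pp(|T|\ge rb^2)=-\frac{r^2}{2\sigma^4}.
$$
\end{prop}

\begin{proof}
Put $\Lambda(\lambda)=\sigma^4\lambda^2/2$ and $\Lambda_n(\lambda)=b^{-2}\log\ee e^{\lambda T}$. For fixed $\lambda\in\rr$, the bound \eqref{phi}, Lemma \ref{lem-negl}(c) and \eqref{bracket} give
$$
\sum_k\phi(\lambda aX_k)\approx\frac{\sigma^2\lambda^2}2\,a^2\sum_kX_k^2\approx b^2\Lambda(\lambda).
$$
Thus \eqref{mart}, with $i=1$ and $s=\lambda a$, reads $\ee e^{\lambda T+R}=e^{b^2\Lambda(\lambda)}$ for a negligible $R$ depending on $\lambda$. For $p,q>1$ with $1/p+1/q=1$, H\"older's inequality now yields
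$$
e^{b^2\Lambda(\lambda)}\le\big(\ee e^{p\lambda T}\big)^{1/p}\big(\ee e^{q|R|}\big)^{1/q},
\qquad
\ee e^{\lambda T/p}\le e^{b^2\Lambda(\lambda)/p}\big(\ee e^{q|R|/p}\big)^{1/q}.
$$
The factors containing $R$ are $e^{o(b^2)}$. Using the first inequality at $\lambda/p$ and the second at $p\lambda$, we find
$$
\Lambda(\lambda)/p\le\liminf_{n\to\infty}\Lambda_n(\lambda)\le\limsup_{n\to\infty}\Lambda_n(\lambda)\le p\,\Lambda(\lambda).
$$
Let $p\downarrow1$ and apply the G\"artner--Ellis theorem.
\end{proof}

By \eqref{C}, the proposition applies to $T=\frac12na\delta(C^*_{l,n}-\ee C^*_{l,n})$. Since $na\delta/b^2=\delta^{3/2}\sqrt n/b$, the event in \eqref{mdp} is $\{|T|\ge rb^2/2\}$. This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

Markov's inequality shows that, for every $\varepsilon>0$,
\begin{equation}\label{markov}
R\approx0\quad\Longrightarrow\quad b^{-2}\log\pp(|R|\ge\varepsilon b^2)\to-\infty .
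\end{equation}
By \eqref{C} and Lemma \ref{lem-negl}(d),
$$
W:=na\delta\sum_{l=0}^Lc_{l,n}(C^*_{l,n}-\ee C^*_{l,n})\approx2c\,aM_1 .
$$
The event in the theorem is $\{|W|\ge rb^2\}$. If $c\ne0$, apply Proposition \ref{prop-T} to $W/(2c)$. If $c=0$, apply \eqref{markov} to $W$.\qed

\section{Proof of Proposition \ref{prop-app}}

We have $\sqrt n/(b\sqrt\delta)=1/a$. By \eqref{model}, $(\theta_n^*-\theta)/a=T/D$ whenever $D>0$, where
$$
(T,D)=\begin{cases}
\big(aM_1,\ a^2\sum_kX_k^2\big)&\text{for }\hat\theta_n,\\[3pt]
\big(aM_1-\theta aX_n^2,\ a^2\sum_kX_k^2+a^2X_n^2\big)&\text{for }\tilde\theta_n.
\end{cases}
$$
In both cases $T\approx aM_1$ and $D\approx\sigma^2b^2$, by Lemma \ref{lem-negl}(a) and \eqref{bracket}. For $0<\varepsilon<\sigma^2$, let $B=\{|D-\sigma^2b^2|\ge\varepsilon b^2\}$. Then
\begin{align*}
\pp(|\theta_n^*-\theta|\ge ra)&\le\pp\big(|T|\ge r(\sigma^2-\varepsilon)b^2\big)+\pp(B),\\
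\pp(|\theta_n^*-\theta|\ge ra)&\ge\pp\big(|T|\ge r(\sigma^2+\varepsilon)b^2\big)-\pp(B).
\end{align*}
Apply Proposition \ref{prop-T} and \eqref{markov}, and let $\varepsilon\downarrow0$.\qed

\section{Appendix}

\begin{proof}[Proof of Remark \ref{rem-sharp}]
Take $\xi_0$ standard normal, $\theta\to1$, $b^2=n\delta\to\infty$, $l=0$ and $r=2$. The mean $\bar X=n^{-1}\sum_{k=1}^nX_k$ is a centered Gaussian variable with variance
$$
\frac1{n^2\delta}\sum_{j,k=1}^n\theta^{|j-k|}
=\frac1{n^2\delta}\left(n\,\frac{1+\theta}{1-\theta}-\frac{2\theta(1-\theta^n)}{(1-\theta)^2}\right)
\sim\frac4{n\delta^2}.
$$
The event in \eqref{mdp} is $\{|\delta C^*_{0,n}-1|\ge2\}$. It contains $\{\delta\bar X^2\ge3\}$, because $C^*_{0,n}\ge\bar X^2$. Gaussian tail asymptotics give $b^{-2}\log\pp(\delta\bar X^2\ge3)\to-3/8$. This exceeds the value $-1/2$ required by \eqref{mdp}.
\end{proof}

\end{document}
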